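\documentclass[a4paper,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\pcore}{\operatorname{O}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Bp}{\operatorname{B}_p}
\newcommand{\FF}{\mathbb{F}}

\title{A sharp form of Brauer's $k(B)$-Conjecture for $\pi$-blocks of $\pi$-separable groups}
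\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $B$ be a $\pi$-block of a $\pi$-separable group with defect group $D$. Sambale proved Brauer's inequality $k(B)\le|D|=\sum_{\chi\in\Irr(D)}\chi(1)^2$. We show that the exponent $2$ can be replaced by $\log_23$, and by no smaller number. If $D$ is solvable, it suffices to sum over the characters of a nilpotent injector of $D$. This improves a recent theorem of Yan. As a consequence we obtain the sharp bound $k(B)\le\frac78|D|$ for non-abelian $D$.
\end{abstract}

\section{Introduction}

\emph{Brauer's $k(B)$-Conjecture}~\cite{Brauer} predicts that a $p$-block $B$ of a finite group with defect group $D$ contains at most $|D|$ irreducible characters. For $p$-solvable groups this follows from Nagao's reduction~\cite{Nagao} and the solution of the \emph{$k(GV)$-Problem}, which was completed by Gluck, Magaard, Riese and Schmid~\cite{GMRS}. Robinson~\cite{Robinson} added that $k(B)<|D|$ if $D$ is non-abelian. Sambale~\cite{Sambale} extended both results to Slattery's $\pi$-blocks of $\pi$-separable groups, thereby confirming a conjecture of Liu~\cite{Liu}. Very recently, Yan~\cite{Yan} answered a question of Thompson and deduced that $k(B)\le|I|$ if $D$ is solvable with nilpotent injector $I$. For nilpotent $D$, and in particular for $p$-blocks, this is again Brauer's bound. None of these results tells how much is gained from the non-commutativity of a nilpotent defect group.

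In this paper we measure the gain by the character degrees of $D$, which also appear in a conjecture of Eaton~\cite{Eaton}. For a finite group $G$ we put
\[\beta:=\log_23=1.5849\ldots,\qquad\zeta(G):=\sum_{\chi\in\Irr(G)}\chi(1)^\beta.\]
Then $\zeta(G)\le|G|$, with equality only if $G$ is abelian. Our main result states that
\[k(B)\le\zeta(I)\,|D:R|^{\beta-1}\le\zeta(D)\]
for every $\pi$-block $B$ of a $\pi$-separable group, where $R$ is the solvable radical of $D$ and $I$ is a nilpotent injector of $R$ (see Theorem~\ref{main} below). This contains the bounds on $k(B)$ by Robinson, Sambale and Yan. It yields $k(B)\le\frac78|D|$ for non-abelian $D$ (see Corollary~\ref{gap}), which seems to be new even for $p$-blocks of solvable groups. The principal $2$-block of $\SL(2,3)$ shows that neither $\beta$ nor $\frac78$ can be improved.

The proof rests on two companions of the $k(GV)$-Theorem: a bound for the class number of a coprime symplectic group (Theorem~\ref{symp}) and a non-coprime bound for $p$-solvable groups (Theorem~\ref{noncoprime}). Both depend on the classification of the finite simple groups. Our treatment of linear groups follows the pattern of \cite{KR,MW}, and fixed characters were used in connection with the $k(GV)$-Problem by Keller~\cite{Keller}. To pass from one prime to several, we extend a counting argument of Yan (see Lemma~\ref{split}).

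\section{Coprime symplectic groups}

All groups are finite, $p$ is a prime, and $k(G)$ is the number of conjugacy classes of $G$. If $N\unlhd G$, then $N$ has at most $k(N)$ orbits on each coset $gN$, and $k(G)\le k(N)k(G/N)$ (see \cite{Nagao}). If $G$ acts on an abelian group $V$, then $k(V\rtimes G)=\sum_\lambda k(G_\lambda)$, where $\lambda$ runs over representatives for the $G$-orbits on $\Irr(V)$. We will also use the following results.
\begin{itemize}
\item[(A)] If $G\le\GL(V)$ is a $p'$-group and $V$ is an $\FF_p$-space, then $k(G)\le k(V\rtimes G)\le|V|$ (the $k(GV)$-Theorem~\cite{GMRS}).
\item[(B)] If $T\le\mathfrak S_t$ and $t\ge3$, then $k(T)\le3^{(t-1)/2}$ (Mar\'oti~\cite{Maroti}). Hence $k(T)\le\min\{2^{t-1},3^{t/2}\}$ for all $t$.
\item[(C)] $k(G)\le\sqrt{|G||\F(G)|}$ for every group $G$ (Guralnick--Robinson~\cite[Theorem~10]{GR}).
\item[(D)] If $G\le\GL(n,p)$ is $p$-solvable and completely reducible, then $|G|_p\le p^{n-1}$ (see \cite[Theorem~1]{GGLV}).
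\end{itemize}
Suppose that $\F(G)=1$ and that $G$ has socle $S_1\times\ldots\times S_m$ with simple groups $S_i$ and $m\ge1$. Then $G$ has a subnormal series whose factors are a subgroup of $\mathfrak S_m$ and almost simple groups $A_i$ with socle $S_i$. By (B),
\begin{equation}\label{socle}
k(G)\le2^{m-1}k(A_1)\cdots k(A_m).
\end{equation}
For a non-abelian simple group $S$ let $d(S)$ be the smallest degree of a non-trivial irreducible complex projective representation. Recall that $d(S)=2$ only for $S=\mathfrak A_5$. If $3\nmid|S|$, then $S$ is a Suzuki group and $d(S)\ge14$.

\begin{Lem}\label{almost}
If $A$ is almost simple with socle $S$, then $k(A)\le2^{d(S)+1}$.
\end{Lem}
\begin{proof}
Let $d:=d(S)$. If $S=\mathfrak A_n$ with $n\ge8$, then $d=n-1$ and (B) applies. Let $d\ge14$. For the sporadic groups and the Tits group we have $k(A)\le2\cdot194$. If $S$ is of Lie type of rank $l$ over $\FF_q$, then $k(A)\le100q^l$ by \cite[Corollary~1.2]{FG}, and the Landazuri--Seitz bounds~\cite{LS} give $q^l\le d^2$. Thus $k(A)\le100d^2\le2^{d+1}$.

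The remaining groups, those with $d\le13$, are listed in \cite{HM}. The Atlas~\cite{Atlas} shows that they satisfy $k(S)k(A/S)\le2^{d+1}$, unless $S$ is $\mathfrak A_5$, $\mathfrak A_6$ or $\PSU(4,2)$. In these cases $d=2,3,4$ and $k(A)\le7,13,25$ respectively.
\end{proof}

Symplectic spaces are always assumed to be non-degenerate.

\begin{Lem}\label{prim}
Let $W$ be a symplectic space over $\FF_p$ with $|W|>9$. Let $K\le\Sp(W)$ be an irreducible $p'$-group which does not permute the summands of any proper orthogonal decomposition of $W$. Then $k(H)\le|W|^{\beta/2}/\sqrt3$ for every subnormal subgroup $H$ of $K$.
\end{Lem}
\begin{proof}
If $\dim W=2$, then $p\ge5$, and Dickson's list of the subgroups of $\SL(2,p)$ gives $k(H)\le p+2\le p^\beta/\sqrt3$. So let $\dim W\ge4$. Suppose that some normal subgroup of $K$ is not homogeneous on $W$. Each homogeneous component is orthogonal to all components except its dual. By hypothesis, there are exactly two components and they are dual to each other. Then $p>2$, $|W|\ge81$, and (A) gives $k(H)\le2\sqrt{|W|}\le|W|^{\beta/2}/\sqrt3$. From now on all normal subgroups of $K$ are homogeneous.

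\emph{Step 1: The structure of $K$.}
Let $A$ be a maximal abelian normal subgroup of $K$. It spans a field $\FF_q\subseteq\End(W)$. Put $C:=\C_K(A)$, $e:=|K:C|$, $n:=\dim_{\FF_q}W$ and $w:=q^{\beta/2}$, so that $|W|^{\beta/2}=w^n$. Taking adjoints is an automorphism of $\FF_q$ which inverts $A$. If $p=2$, then $K$ is solvable and $A\ne1$. Hence there are two cases.
\begin{itemize}
\item[(a)] $q=p>2$, $|A|\le2$, $e=1$ and $n\ge4$. Here $w>2.388$, $3.58$, $4.67$ for $p=3$, $p=5$, $p\ge7$ respectively.
\item[(b)] $q=u^2$ with $u=p^j$, $|A|$ divides $u+1$, and $e$ is a $p'$-divisor of $2j$. Here $w=u^\beta$ and $e|A|\le\sqrt2\,w$. We have $w\ge3$, $5.7$, $9$, $12.8$, $21.8$ for $u\ge2,3,4,5,7$ respectively.
\end{itemize}
Accordingly we define $\mu:=w^n/\sqrt{12}$ in case (a) and $\mu:=w^{n-1}/\sqrt6$ in case (b).

Every abelian normal subgroup of $K$ inside $C$ lies in $A$. This has the following standard consequences for $R:=\F(C)$ and $Y:=\C_C(R)$ (cf. \cite[Section~1]{MW}). The group $R/A$ is abelian of squarefree exponent and of order $r^2$, where every prime divisor of $r$ divides $|A|$, and $r\mid n$. The group $X:=C/RY$ acts faithfully and completely reducibly on $R/A$ and preserves the non-degenerate commutator form. Moreover, $\F(C/Y)\cong R/A$ and $\F(Y/A)=1$. Let $S_1,\ldots,S_m$ be the simple factors of the socle of $Y/A$, and let $s:=\prod d(S_i)$. The absolutely irreducible constituents of $W$ for $\F^*(C)$ are faithful and lift to characteristic $0$. Hence $n\ge rs$.

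Let $x$ and $y$ be the largest class numbers of subnormal subgroups of $C/Y$ and $Y/A$ respectively. Then $k(H)\le e|A|xy$, so it suffices to show that $xy\le\mu$. Let $a$ be the largest exponent in the prime factorization of $r$. Since $|\Sp(2b,\ell)|<\ell^{2b^2+b}$, it follows from (C) that
\begin{equation}\label{xbound}
x\le r^2\sqrt{|X|}\le r^{a+5/2}.
\end{equation}
For $r=2$ we have $C/Y\le\mathfrak S_4$ and $x\le5$. Therefore $x\le8^{r-1}$ for all $r$.

\emph{Step 2: The case $s>1$.}
Here $p>2$. By \eqref{socle} and Lemma~\ref{almost}, $\log_2y\le\sum d(S_i)+2m-1$. This is at most $s+3$, and at most $s+1$ if all $d(S_i)\ge3$. If $s=2$, then $p\ge7$ and $xy\le8^r\le8^{n/2}\le\mu$. If $s\ge3$, then $x\le2^{s(r-1)}$. Thus $xy\le2^{n+3}$, and even $xy\le2^{n+1}$ if $p\le5$. Since $n\ge3$ in general, $n\ge4$ in case (a), and $n\ge14$ for $p=3$, we obtain $xy\le\mu$.

\emph{Step 3: The case $r=s=1$.}
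Now $C=A$ and we are in case (b). If $n\ge2$, then $xy=1\le\mu$. Let $n=1$, so that $j\ge2$. If $H\le A$, then $k(H)\le u+1\le w/\sqrt3$. Otherwise $e>1$ and $u\ge8$. A non-trivial automorphism of $\FF_q$ fixes at most $u^{1/3}+1$ elements of $A$. Counting classes in each coset of $H\cap A$, we get
\[k(H)\le\tfrac12(u+1)+e(u^{1/3}+1)\le w/\sqrt3.\]

\emph{Step 4: The case $s=1<r$.}
Now $Y=A$ and $y=1$. In case (b) with $u\ge5$, we use $x\le5$ for $r=2$ and $x\le8^{r-1}$ for $r\ge3$ to get $x\le\mu$. In all other cases $K/C$ and $A$ are $\ell$-groups, where $\ell=2$ in case (a) and $\ell=3,2,5$ for $u=2,3,4$. Hence $r=\ell^a$ and $\pcore_\ell(X)=1$. Moreover $X\ne1$, since otherwise $K$ is an $\ell$-group and $A=C$. This excludes $(p,r)=(2,3)$ and $(p,r)=(3,2)$. The second bound in \eqref{xbound} gives $x\le\mu$ except possibly in the following situations.
\begin{itemize}
\item $u=2$ and $r=9$. Then $|X|\le|\Sp(4,3)|_{2'}=405$ and $x\le1631<\mu$.
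\item $p=3$ and $r\in\{4,8,16\}$. Since $\Sp(8,2)$ involves no Suzuki group, $X$ is solvable. If $r=16$, then $|X|\le2^7\cdot5^2\cdot7\cdot17$ by (D), and $x<160000<\mu$. If $r\le8$, then $|\F(X)|\in\{5,7\}$ and $|X|\le20$. For $n\ge8$ this gives $x\le287<\mu$. For $n=4$ in case (b) it gives $x\le72<\mu$.
\item Case (a) with $p\ge5$ and $r=8$. Then $R$ is extraspecial and $X\le\GO^\pm(6,2)$. For $p\ge7$ we get $|X|\le51840$ and $x\le14572<\mu$. For $p=5$ we get $|X|\le10368$ and $x\le6517<\mu$.
\item Case (a) with $r=n=4$.
\end{itemize}
In the last situation we bound $k(H)$ directly. The extraspecial group $R$ is absolutely irreducible and symplectic, hence of minus type. So $X\le\GO^-(4,2)\cong\mathfrak S_5$ and $k(H\cap R)\le17$. For $p\ge7$ this gives $k(H)\le17\cdot7$. For $p=5$ we have $|X|\in\{3,6\}$ and $k(H)\le17\cdot3$. For $p=3$, $X$ is a transitive subgroup of $C_5\rtimes C_4$. Either $H\le R$, or $H\ge R$ and $|H/R|\in\{5,10,20\}$. In the second case the characters $1_R$ and the faithful one in $\Irr(R)$ contribute at most $5$ each to $k(H)$, and the other fifteen contribute at most $6$ together. So $k(H)\le17$ for $p=3$. In all three cases $k(H)\le w^4/\sqrt3$.
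\end{proof}

The spaces of order $4$ and $9$ leave no room for the factor $\sqrt3$. We treat them by a comparison with a permutation module.

\begin{Lem}\label{wreath}
Let $(p,E)$ be $(2,C_3)$ or $(3,Q_8)$, and let $K\le E\wr\mathfrak S_t$ be a $p'$-group. Then $k(K)\le p^{\beta t}$.
\end{Lem}
\begin{proof}
Let $M$ be a normal subgroup of an arbitrary group, and let $x,y$ be commuting cosets of $M$. We denote by $z_M(x,y)$ the number of commuting pairs in $x\times y$, divided by $|M|$. The elements of $y$ commuting with a given $g\in x$ form a coset of $\C_M(g)$, if there are any. Hence
\begin{equation}\label{zbound}
z_M(x,y)\le\frac1{|M|}\sum_{g\in x}|\C_M(g)|\le k(M).
\end{equation}
For abelian $M$ the commuting pairs are the solutions of an affine equation, and $z_M(x,y)\le|M:[M,\langle x,y\rangle]|$. Given a series of normal subgroups in $M$, we may lift $(x,y)$ step by step. So $z_M(x,y)$ is at most the product of the largest values which occur for the factors. Finally, $z_M$ is unchanged under Nielsen transformations of $(x,y)$.

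Now let $K_0:=K\cap E^t$ and $T:=K/K_0\le\mathfrak S_t$. Let $o(x,y)$ be the number of orbits of $\langle x,y\rangle\le T$. Summing over commuting pairs in $T$, we have
\[k(K)=\frac1{|T|}\sum z_{K_0}(x,y),\qquad\frac1{|T|}\sum p^{o(x,y)}=k(\FF_p^t\rtimes T)\le p^t\]
by (A). It therefore suffices to show that $z_{K_0}(x,y)\le p^{o(x,y)+(\beta-1)t}$. In the preimage of $\langle x,y\rangle$, the group $K_0$ has a normal series with one factor $M\le E^O$ for each orbit $O$. We claim that $z_M\le p^{1+(\beta-1)|O|}$.

For $|O|=1$ this follows from $k(M)\le p^\beta$. Otherwise $\langle x,y\rangle$ induces a regular group $C_a\times C_b$ on $O$, where $b\mid a$, $a>1$ and $p\nmid a$. After a Nielsen transformation, $x$ has $b$ cycles on $O$. Then \eqref{zbound} gives $z_M\le|E|^b$. As $2^{\beta-1}=1.5$ and $3^{\beta-1}>1.9$, this proves the claim unless $p=3$ and $a=b=2$.

In this case we show that $z_M\le32<3\cdot1.9^4$. The series $1<C_2<C_4<Q_8$ gives three factors of $M$, each a submodule of the regular module $\FF_2[C_2^2]$. Such a submodule contributes at most $2$, except for the augmentation ideal, which contributes at most $4$. Suppose that the two upper factors are the augmentation ideal. Then some $g\in M$ lies outside $C_4$ exactly in the coordinates $1,2$, and some $h\in M\cap C_4^O$ has order $4$ exactly in the coordinates $1,3$. Now $[g,h]$ has only one non-trivial coordinate. So the lowest factor is not the augmentation ideal.
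\end{proof}

\begin{Thm}\label{symp}
Let $W$ be a symplectic space over $\FF_p$, and let $K\le\Sp(W)$ be a $p'$-group. Then $k(K)\le|W|^{\beta/2}$.
\end{Thm}
\begin{proof}
We use induction on $|W|$. If $0<U<W$ is a non-degenerate submodule, then $\C_K(U)$ is faithful on $U^\perp$, and the claim follows from $k(K)\le k(\C_K(U))k(K/\C_K(U))$. If there is no such submodule and $W$ is reducible, then $W\cong U\oplus U^*$ and $k(K)\le|U|$ by (A). So let $W$ be irreducible.

Choose a decomposition $W=W_1\perp\ldots\perp W_t$ permuted by $K$ with $t$ maximal. Let $K_1$ be the irreducible group induced on $W_1$ by its stabilizer, so that $K\le K_1\wr\mathfrak S_t$. If $|W_1|\le9$, then $K_1\le C_3$ or $K_1\le Q_8$, and Lemma~\ref{wreath} applies. Otherwise note that $K\cap K_1^t$ has a normal series whose $t$ factors are isomorphic to subnormal subgroups of $K_1$. Now (B) and Lemma~\ref{prim} give
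\[k(K)\le3^{t/2}\bigl(|W_1|^{\beta/2}/\sqrt3\bigr)^t=|W|^{\beta/2}.\qedhere\]
\end{proof}

\section{A non-coprime $k(GV)$-Problem}

We begin by counting the orbits of a $p$-group in its own characteristic.

\begin{Prop}\label{orbits}
Let $G$ be $p$-solvable with $\pcore_p(G)=1$, and let $V$ be a faithful $\FF_pG$-module. Then for every $p$-subgroup $Q\le G$ we have
\[\sum_{x\in Q}|\C_V(x)|\le|V||Q|^{\beta-1}.\]
\end{Prop}
\begin{proof}
We use induction on $|V|+|G|$. Let $|Q|=p^a>1$. By the Hall--Higman Lemma and coprime action, $Q$ acts faithfully on $\F^*(\pcore_{p'}(G))$. Let $S$ be a component of this group. By the classification, the coprime automorphism group $\N_Q(S)/\C_Q(S)$ is cyclic. Hence it acts faithfully on some invariant non-central Sylow subgroup $S_0$ of $S$. We choose one $S$ from each $Q$-orbit. The $Q$-conjugates of the groups $S_0$ generate together with $\F(G)$ a nilpotent $p'$-group on which $Q$ acts faithfully. Passing to critical subgroups (see \cite[Theorem~5.3.11]{Gorenstein}), we find a $Q$-invariant nilpotent $p'$-group $L$ of class at most $2$ with $\C_Q(L)=1$. We may assume that $G=LQ$.

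Suppose that $V$ has an irreducible submodule $V_1<V$. Put $V_2:=V/V_1$ and $Q_0:=\C_Q(V_1)$. Both $G/\C_G(V_1)$ and $\C_G(V_1)$ have trivial $p$-core, and the latter is faithful on $V_2$. For $x\in Q$ the sum $\sum_{y\in xQ_0}|\C_{V_2}(y)|$ is $|Q_0|$ times the number of $x$-stable $Q_0$-orbits on $V_2$. It is therefore largest for $x=1$. Consequently,
\[\sum_{x\in Q}|\C_V(x)|\le\sum_{x\in Q/Q_0}|\C_{V_1}(x)|\sum_{y\in Q_0}|\C_{V_2}(y)|,\]
and induction applies.

So let $V$ be irreducible. It suffices to find a maximal subgroup $Q_1<Q$ such that
\begin{equation}\label{rank}
\dim[V,y]\ge1+(2-\beta)(a-1)\qquad(y\in Q\setminus Q_1).
\end{equation}
Indeed, induction for $LQ_1$ then yields
\[\sum_{x\in Q}|\C_V(x)|\le|V||Q_1|^{\beta-1}\Bigl(1+\frac{p-1}p\Bigr)\le|V||Q|^{\beta-1}.\]
Note that $2-\beta<0.416$. Over the algebraic closure of $\FF_p$, the module $V$ splits into $f$ Galois conjugates of a faithful irreducible module $U$, say of dimension $n$. If $U$ is not homogeneous for $L$, let $Q_1$ contain the stabilizer of a homogeneous component. Then no $y\in Q\setminus Q_1$ fixes a component. By (D) we get $\dim[V,y]\ge\frac12\dim V\ge\frac12(a+1)$, which implies \eqref{rank}.

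Otherwise $L$ is irreducible on $U$, because $G/L$ is a $p$-group. Then $\Z(L)$ consists of scalars, and $f\ge2$ if $p=2$. The abelian group $W:=L/\Z(L)$ has order $n^2$, and a transversal for $\Z(L)$ in $L$ is a basis of $\End(U)$. The group $Q$ acts faithfully on $W$ and preserves the commutator form. We now follow the argument of Hall and Higman. Let $y\in Q$ have order $p$. Then $|W:\C_W(y)|=d^2$ for some $p'$-number $d\ge2$. The centralizer of $y$ in $\End(U)$ has dimension at most the number of $\langle y\rangle$-orbits on $W$. With $\gamma:=\dim\C_U(y)/n$, the Jordan form of $y$ gives
\[\frac1p+\frac p{p-1}\Bigl(\gamma-\frac1p\Bigr)^2=\gamma^2+\frac{(1-\gamma)^2}{p-1}\le\frac1p+\frac{p-1}{pd^2}.\]
Thus $1-\gamma\ge(1-\frac1p)(1-\frac1d)\ge\frac13$. It follows that $\dim[V,y]\ge f\lceil n/3\rceil$ for all $y\in Q\setminus\{1\}$.

If $n\le3$, then $Q\le\SL(2,n)$. So $a=1$, or $p=2$ and $a\le3$, and \eqref{rank} holds. For $n\ge4$ we use that a nilpotent completely reducible group on a module of order $v>1$ has order at most $\frac12v^{\log_932}$ (see \cite[Theorem~3.3]{MW}). Applied to the Sylow subgroups of $W/\Phi(W)$, this gives $p^a\le\frac12n^{3.155}$. Recall that $p\nmid n$. For odd $p$ we obtain $a\le3$ if $n\le6$, $a\le5$ if $n\le9$, and $1+0.416(a-1)\le n/3$ if $n\ge10$. For $p=2$ we have $n\ge5$ and $1+0.416(a-1)\le2n/3$. In each case \eqref{rank} holds for any choice of $Q_1$.
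\end{proof}

The next lemma refines \cite[Theorem~3]{Robinson}.

\begin{Lem}\label{sub}
Let $G$ be $p$-solvable with $\pcore_{p'}(G)=1$, and let $H\le G$. Then $k(M)\le|G:H|_p$ for every normal $p'$-subgroup $M$ of $H$. Moreover, $k(H)\le|G|_p$.
\end{Lem}
\begin{proof}
Let $G\ne1$, $P:=\pcore_p(G)$, $K:=\pcore_{pp'}(G)$ and $M_1:=M\cap K$. By induction, $k(M/M_1)\le|G:HK|_p$. The group $M_1$ acts faithfully on $P$ and centralizes $H\cap P$. Hence it is faithful on the direct sum of the non-central factors in a chief series of $PM_1$ below $P$. This module has order $|P:\C_P(M_1)|$. By (A), $k(M_1)\le|P:H\cap P|=|HK:H|_p$, and the first claim follows. The second follows from the first and from $k(H/\pcore_{p'}(H))\le|H|_p$ (see \cite[Corollary~2]{Sambale}).
\end{proof}

\begin{Thm}\label{noncoprime}
Let $G$ be $p$-solvable, and let $V$ be a faithful completely reducible $\FF_pG$-module. Then $k(V\rtimes G)\le|V||G|_p^{\beta-1}$.
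\end{Thm}
\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $G$, and put $L:=\pcore_{p'}(G)$ and $\Omega:=\Irr(VL)$. The number of irreducible characters of $VG$ over $\eta\in\Omega$ is at most $k(G_\eta/L)$ (see \cite[Problem~11.10]{Isaacs}). This is at most $|Q|$ by Lemma~\ref{sub}. Counting the $Q$-orbits on $\Omega$, we obtain
\[k(VG)\le\sum_{x\in Q}|\Omega^x|,\]
where $\Omega^x$ is the set of fixed points of $x$.

Fix $x\in Q$, and let $C:=\C_L(x)$ and $U:=\C_{\Irr(V)}(x)$. By Glauberman's Lemma, every $\eta\in\Omega^x$ lies over some $\lambda\in U$, which is unique up to $C$-conjugacy. The canonical extension of $\lambda$ to $VL_\lambda$ gives an $x$-equivariant bijection between $\Irr(VL\,|\,\lambda)$ and $\Irr(L_\lambda)$. By the Glauberman correspondence, the latter set has $k(C_\lambda)$ fixed points. Hence $|\Omega^x|=k(\Irr(U)\rtimes C)$. Thompson's $P\times Q$-Lemma \cite[Theorem~5.3.4]{Gorenstein} shows that $C$ is faithful on $U$. Thus $|\Omega^x|\le|U|=|\C_V(x)|$ by (A). Since $\pcore_p(G)=1$, Proposition~\ref{orbits} completes the proof.
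\end{proof}

\section{$p$-Solvable groups}

For the induction we work with character triples. Let $N\unlhd G$, and let $\theta\in\Irr(N)$ be $G$-invariant. We put
\[k(G|\theta):=|\Irr(G|\theta)|,\qquad\zeta(G|\theta):=\sum_{\chi\in\Irr(G|\theta)}\Bigl(\frac{\chi(1)}{\theta(1)}\Bigr)^\beta.\]
As noted above, $k(G|\theta)\le k(G/N)$.

\begin{Lem}\label{zeta}
If $N\le H\le G$, then $\zeta(H|\theta)\le\zeta(G|\theta)$. If $H\unlhd G$, then $|G:H|^{\beta-1}\zeta(H|\theta)\le\zeta(G|\theta)$.
\end{Lem}
\begin{proof}
Every member of $\Irr(H|\theta)$ lies under some member of $\Irr(G|\theta)$. So the first claim follows from $\beta\ge1$. Now let $H\unlhd G$, and let $\lambda\in\Irr(H|\theta)$ have $t$ conjugates. The characters of $G$ over $\lambda$ have degrees $e_it\lambda(1)$, where $\sum e_i^2=|G:H|/t$. Since $\beta\le2$, we have
\[\sum(e_it)^\beta\ge t^\beta(|G:H|/t)^{\beta/2}\ge t|G:H|^{\beta-1}.\]
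It remains to sum over the orbits.
\end{proof}

\begin{Thm}\label{triple}
Let $G/N$ be $p$-solvable with Sylow $p$-subgroup $P/N$, and let $L/N:=\pcore_{p'}(G/N)$. Then $k(G|\theta)\le k(L/N)\zeta(P|\theta)$. In particular, $k(G)\le\zeta(P)$ if $N=L=1$.
\end{Thm}
\begin{proof}
We use induction on $|G:N|$ and may assume that $N<G$. Let $N<V\unlhd G$ be such that $\pcore_{p'}(G/V)=1$. We choose representatives $\lambda$ for the $G$-orbits on $\Irr(V|\theta)$ such that $P_\lambda/N$ is a Sylow $p$-subgroup of $G_\lambda/N$. By the Clifford correspondence, induction and Lemma~\ref{sub},
\begin{equation}\label{step}
k(G|\theta)=\sum_\lambda k(G_\lambda|\lambda)\le\sum_\lambda|P:P_\lambda|\,\zeta(P_\lambda V|\lambda).
\end{equation}

Suppose first that $L>N$, and take $V=L$. Consider a projective representation of $P_\lambda L$ associated with $\lambda$. Its restriction to $P_\lambda$ is the tensor product of a projective representation associated with $\theta$ and a projective representation of $P_\lambda/N$ of $p'$-degree $\lambda(1)/\theta(1)$. Hence $\lambda$ and $\theta$ define the same cohomology class on the $p$-group $P_\lambda L/L\cong P_\lambda/N$. It follows that $\zeta(P_\lambda L|\lambda)=\zeta(P_\lambda|\theta)\le\zeta(P|\theta)$. As $\sum_\lambda|P:P_\lambda|\le k(L|\theta)\le k(L/N)$, the claim follows from \eqref{step}.

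Now let $L=N$. Let $V/N$ be a minimal normal subgroup of $G/N$. It is an elementary abelian $p$-group, and $M/V:=\pcore_{p'}(G/V)$ acts faithfully on it. If $M=V$, then \eqref{step} applies. Induction from $P_\lambda$ to $P$ multiplies degrees by $|P:P_\lambda|$, and different $\lambda$ give different characters of $P$. So the right hand side of \eqref{step} is at most $\zeta(P|\theta)$, and we are done.

On every abelian normal subgroup of $G/N$, the character $\theta$ defines a $G$-invariant alternating form. This form is trivial if and only if $\theta$ extends, and non-degenerate if and only if $\theta$ is fully ramified. On $V/N$ it is either trivial or non-degenerate. In the second case $\Irr(V|\theta)=\{\lambda\}$ with $\lambda(1)=|V:N|^{1/2}\theta(1)$. By induction and Theorem~\ref{symp},
\[k(G|\theta)=k(G|\lambda)\le k(M/V)\zeta(P|\lambda)\le|V:N|^{\beta/2}\zeta(P|\lambda)=\zeta(P|\theta).\]

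We use bars for images in $G/N$. We may now assume for \emph{every} minimal normal subgroup $\overline V$ that $M>V$ and that the form vanishes on $\overline V$. If $\overline V\le\Phi(\overline G)$, then the Frattini argument shows that a complement of $\overline V$ in $\overline M$ is normal in $\overline G$. This contradicts $L=N$. Hence $\Phi(\overline G)=1$. By Gasch\"utz's Theorem, $\overline F:=\pcore_p(\overline G)$ is a product of minimal normal subgroups and has a complement, which acts faithfully on it. If $\overline U\ne\overline V$ is another minimal normal subgroup, then $[\overline U,\overline M]=1$. So $\overline U$ is orthogonal to $[\overline V,\overline M]=\overline V$. Therefore the form vanishes on $\overline F$, and $\zeta(F|\theta)=|\overline F|$. Theorem~\ref{noncoprime} and Lemma~\ref{zeta} give
\[k(G|\theta)\le k(\overline G)\le|\overline F||P:F|^{\beta-1}\le\zeta(P|\theta).\qedhere\]
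\end{proof}

\section{Nilpotent injectors}

For a $p$-solvable group $G$, Isaacs~\cite{IsaacsPi} constructed a subset $\Bp(G)\subseteq\Irr(G)$ which is invariant under $\Aut(G)$ and has the following properties. Its restrictions to the $p$-elements form a basis for the class functions on the $p$-elements. Moreover, the irreducible constituents of its members on a normal subgroup $N$ lie in $\Bp(N)$.

The next lemma is modelled on \cite[Lemmas~2.4 and~2.7]{Yan}, where the role of $M$ is played by an abelian $p$-group. Isaacs's characters allow us to drop this restriction.

\begin{Lem}\label{split}
Let $G$ be $p$-solvable with Hall $p'$-subgroup $Q$, and let $M,K\unlhd G$ with $[M,K]=1$. Then there is a subgroup $E\ge K$ such that $E/K$ is a $p$-group and
\[k(G)\le k\bigl(MQ/(Q\cap K)\bigr)\,k\bigl(E/\pcore_p(E\cap M)\bigr).\]
\end{Lem}
\begin{proof}
Let $E=KP$, where $P$ is a Sylow $p$-subgroup of $E$. Then $P\cap M\unlhd E$, so $\pcore_p(E\cap M)=P\cap M$ is the Sylow $p$-subgroup of $E\cap M$. Let $\kappa$ be the maximum of $k(E/\pcore_p(E\cap M))$ over all such $E$.

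Choose elements $t\in Q$ which represent the $p'$-classes of $G/K$, and fix one of them. Let $C/K:=\C_{G/K}(tK)$ and $M_t:=\C_M(t)$. Then $M_t=\C_M(a)$ for all $a\in tK$, and $M_t\unlhd C$. Let $\Omega_t$ be the set of commuting pairs $(a,u)$, where $a\in tK$ is a $p'$-element and $u$ is a $p$-element. Writing $g=g_{p'}g_p$, we see that $k(G)$ is the sum over $t$ of the numbers of $C$-orbits on $\Omega_t$.

The fibers of the map $(a,u)\mapsto(a,uM_t)$ can be identified with the sets $\Delta$ of $p$-elements in the cosets $uM_t$. Let $C_0\le C$ be the stabilizer of $(a,uM_t)$. It normalizes and contains $\Gamma:=M_t\langle u\rangle$. The $\Gamma$-invariant functions on $\Delta$ are spanned by the restrictions of the characters in $\Bp(\Gamma)$. Such a character vanishes on $uM_t$ unless it extends a $u$-invariant $\varphi\in\Bp(M_t)$, and all extensions of $\varphi$ are proportional on $uM_t$. So this space of functions is a quotient of a monomial $C_0$-module whose lines are indexed by these $\varphi$. Hence $C_0$ has at most as many orbits on $\Delta$ as on the $u$-invariant members of $\Bp(M_t)$. It follows that the number of $C$-orbits on $\Omega_t$ is at most the number of $C$-orbits on the triples
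\[(\varphi,a,uM_t)\qquad\text{with }\varphi\in\Bp(M_t),\ (a,u)\in\Omega_t,\ u\in C_\varphi.\]

We show that each $\varphi$ accounts for at most $\kappa$ orbits. Let $P$ be a Sylow $p$-subgroup of $C_\varphi$, and put $E:=KP\le C_\varphi$ and $S:=P\cap M$. Then $t$ normalizes $E$ and $S$. Every $C_\varphi$-orbit has a representative with $u\in E$, and we assign to it the $E$-orbit of $auS\in tE/S$. Suppose that $auS=a'u'S$. Then $aS=a'S$ and $uS=u'S$. By the Schur--Zassenhaus Theorem we may conjugate by an element of $S$ and assume that $a=a'$. Now $u^{-1}u'\in\C_S(a)\le M_t$. So the assignment is injective, and there are at most $k(E/S)\le\kappa$ orbits.

By the basis property, the number of $C$-orbits on $\Bp(M_t)$ equals the number of $C$-classes of $p$-elements $m\in M_t$. Let $t$ vary, and let $m$ run over representatives for these classes. Comparing $p'$-parts and $p$-parts, we see that the elements $tm$ are pairwise non-conjugate in $MQ/(Q\cap K)$. The claim follows.
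\end{proof}

\begin{Thm}\label{inj}
Let $F\unlhd G$ be nilpotent with $\C_G(F)\le F$, and suppose that $G$ is $p$-solvable for every prime $p$ dividing $|F|$. For each such $p$ let $I_p$ be a Sylow $p$-subgroup of $\C_G(F_{p'})$. Then the groups $I_p$ commute with each other and $k(G)\le\prod_p\zeta(I_p)$.
\end{Thm}
\begin{proof}
We use induction on the number of prime divisors of $|F|$. If $F=1$, then $G=1$. Let $p$ divide $|F|$. Let $M$ be generated by the $p$-elements of $\C_G(F_{p'})$, and let $K$ be generated by the $p'$-elements of $\C_G(F_p)$. For such generators $x$ and $y$ we have $[x,y]\in\C_G(F)=\Z(F)$. The $p$-part of $[x,y]$ commutes with $y$, so its order divides that of $y$. Likewise, the order of the $p'$-part divides that of $x$. Hence $[M,K]=1$. Since $I_p\le M$ and $I_q\le K$ for $q\ne p$, this proves the first claim.

We apply Lemma~\ref{split}. The group $\pcore_{p'}(MQ)$ centralizes $F_p\le M$ and therefore lies in $Q\cap K$. So $MQ/(Q\cap K)$ has trivial $p'$-core, and its Sylow $p$-subgroups are isomorphic to $I_p$. By Theorem~\ref{triple}, its class number is at most $\zeta(I_p)$.

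Next let $S:=\pcore_p(E\cap M)$. We identify $F_{p'}\le K$ with its image in $E/S$. The $p$-elements of $\C_E(F_{p'})$ lie in $S$. Its $p'$-elements lie in $K$, hence in $\C_G(F)$ and in $F_{p'}$. Thus $F_{p'}$ is self-centralizing in $E/S$. Let $q\ne p$. A $q$-subgroup of $E/S$ which centralizes $F_{\{p,q\}'}$ lifts to a $q$-subgroup of $\C_K(F_{q'})$, so it embeds in $I_q$. Induction and Lemma~\ref{zeta} give $k(E/S)\le\prod_{q\ne p}\zeta(I_q)$.
\end{proof}

\section{$\pi$-Blocks of $\pi$-separable groups}

Let $\pi$ be a set of primes. A group is \emph{$\pi$-separable} if each composition factor is a $\pi$-group or a $\pi'$-group, and \emph{$\pi$-solvable} if it is $p$-solvable for all $p\in\pi$. The \emph{nilpotent injectors} of a solvable group $R$ are the maximal nilpotent subgroups containing $\F(R)$. They form a single conjugacy class (see \cite{Mann}).

\begin{Thm}\label{group}
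Let $G$ be $\pi$-separable with $\pcore_{\pi'}(G)=1$. Let $D$ be a Hall $\pi$-subgroup of $G$, let $R$ be the solvable radical of $D$, and let $I$ be a nilpotent injector of $R$. Then
\[k(G)\le\zeta(I)\,|D:R|^{\beta-1}\le\zeta(D).\]
\end{Thm}
\begin{proof}
The second inequality follows from Lemma~\ref{zeta}. Let $H$ be the largest $\pi$-solvable normal subgroup of $G$. The socle of $G/H$ is a product of non-abelian simple $\pi$-groups. It lies in $DH/H$ and has trivial centralizer. Hence $R=D\cap H$.

We claim that $k(G/H)\le|G:H|_\pi^{\beta-1}$. By \eqref{socle} it suffices to show that $2k(A)\le|A|_\pi^{\beta-1}$ for an almost simple group $A$ whose socle $S$ is a $\pi$-group. Fulman and Guralnick~\cite{FG} proved that $k(A)\le|A|^{0.41}$. With $f:=|A|_{\pi'}$ we therefore only need
\[2f^{0.41}\le|S|^{0.1749}.\]
For $f=1$ this follows from $|S|\ge60$. Otherwise $f$ is odd and $S$ is of Lie type over a field with at least $2^f$ elements (see \cite[Table~5]{Atlas}). If $f\ge5$, then $|S|\ge2^{3f-2}$ is sufficient. If $f=3$, then $S$ is a Suzuki group and $|S|\ge29120$. This proves the claim.

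Since $\pcore_{\pi'}(H)=1$, the group $H$ has no components, and $F:=\F(H)$ is a self-centralizing $\pi$-subgroup of $H$. We apply Theorem~\ref{inj} to $H$. As $R$ is a Hall $\pi$-subgroup of $H$, we can choose all $I_p$ inside $R$. Now $\pcore_p(R)$ centralizes $F_{p'}$. So it lies in $I_p$ if $p$ divides $|F|$, and it is trivial otherwise. Hence $\prod I_p$ is a nilpotent subgroup of $R$ containing $\F(R)$, and it lies in a conjugate of $I$. Thus $k(H)\le\zeta(I)$, and the result follows from $k(G)\le k(H)k(G/H)$.
\end{proof}

With $\pi$ the set of prime divisors of $|G|$, we obtain a strengthening of \cite[Theorem~1]{Sambale}.

\begin{Cor}
Let $A\le\Aut(G)$ with $(|G|,|A|)=1$. Then $k(G\rtimes A)\le\zeta(G)$.
\end{Cor}

The \emph{$\pi$-blocks} of a $\pi$-separable group $G$ are the parts of the finest partition of $\Irr(G)$ which is coarser than the partition into $p$-blocks for each $p\in\pi$ (see \cite{Slattery}). Their \emph{defect groups} are defined in \cite[Definition~2.2]{Slattery2}. For $\pi=\{p\}$ these are the usual $p$-blocks and defect groups.

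\begin{Thm}\label{main}
Let $B$ be a $\pi$-block of a $\pi$-separable group $G$ with defect group $D$. Let $R$ be the solvable radical of $D$, and let $I$ be a nilpotent injector of $R$. Then
\[k(B)\le\zeta(I)\,|D:R|^{\beta-1}\le\sum_{\chi\in\Irr(D)}\chi(1)^{\log_23}.\]
\end{Thm}
\begin{proof}
We reduce as in \cite{Nagao} and \cite[Theorem~3]{Sambale}. Let $\lambda$ be an irreducible character of $N:=\pcore_{\pi'}(G)$ under $B$. The Fong--Reynolds correspondence (\cite[Theorem~2.10]{Slattery}, \cite[Corollary~2.8]{Slattery2}) replaces $B$ by a $\pi$-block of $G_\lambda$ with the same number of characters and an isomorphic defect group. By induction we may assume that $G_\lambda=G$. Then $B=\Irr(G|\lambda)$ by \cite[Theorem~2.8]{Slattery}, and $D$ is a Hall $\pi$-subgroup of $G$. Hence $k(B)\le k(G/N)$, and Theorem~\ref{group} applies to $G/N$.
\end{proof}

\section{Non-abelian defect groups}

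We can now quantify the strict inequalities in \cite{Robinson} and \cite[Theorem~7]{Sambale}.

\begin{Cor}\label{gap}
In the situation of Theorem~\ref{main},
\[\frac{k(B)}{|D|}\le\frac34+\frac1{4|D'|}\qquad\text{and}\qquad\frac{k(B)}{|D|}\le\Bigl(\frac{k(D)}{|D|}\Bigr)^{1-\beta/2}.\]
In particular, $k(B)\le\frac78|D|$ if $D$ is non-abelian. If $D$ is solvable and $I$ is non-abelian, then $k(B)\le\frac78|I|$.
\end{Cor}
\begin{proof}
For $d\ge2$ we have $d^\beta\le\frac34d^2$. Hence $\zeta(D)\le|D:D'|+\frac34(|D|-|D:D'|)$, and the same holds for $I$. H\"older's inequality gives $\zeta(D)\le|D|^{\beta/2}k(D)^{1-\beta/2}$.
\end{proof}

To see that Theorem~\ref{main} is sharp, let $G=D\rtimes C_3^m$ be the central product of $m$ copies of $\SL(2,3)$. Here $D$ is extraspecial of order $2^{2m+1}$, and $B=\Irr(G)$ is a $2$-block with defect group $D$. The quotient $G/\Z(D)\cong\mathfrak A_4^m$ has $4^m$ irreducible characters. The faithful irreducible character of $D$ has degree $2^m$ and admits $3^m$ extensions to $G$. Therefore
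\[k(B)=4^m+3^m=\zeta(D).\]
So the weight $d^\beta$ cannot be lowered for any degree $d=2^m$. For $m=1$ we get $k(B)=7=\frac78|D|$.

We do not claim that $\beta$ is optimal for defect groups of odd order. We also leave open whether $k(B)\le\zeta(D)$ holds for the $p$-blocks of all finite groups. A positive answer would imply Brauer's $k(B)$-Conjecture in general.

\begin{thebibliography}{99}

\bibitem{Brauer}
R. Brauer, \textit{On blocks of characters of groups of finite order. II}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 215--219.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \textit{ATLAS of finite groups}, Oxford University Press, Eynsham, 1985.

\bibitem{Eaton}
C.~W. Eaton, \textit{Generalisations of conjectures of Brauer and Olsson}, Arch. Math. (Basel) \textbf{81} (2003), 621--626.

\bibitem{FG}
J. Fulman and R. Guralnick, \textit{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070.

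\bibitem{GGLV}
M. Giudici, S.~P. Glasby, C.~H. Li and G. Verret, \textit{The number of composition factors of order $p$ in completely reducible groups of characteristic $p$}, J. Algebra \textbf{490} (2017), 241--255.

\bibitem{GMRS}
D. Gluck, K. Magaard, U. Riese and P. Schmid, \textit{The solution of the $k(GV)$-problem}, J. Algebra \textbf{279} (2004), 694--719.

\bibitem{Gorenstein}
D. Gorenstein, \textit{Finite groups}, 2nd edition, Chelsea, New York, 1980.

\bibitem{GR}
R.~M. Guralnick and G.~R. Robinson, \textit{On the commuting probability in finite groups}, J. Algebra \textbf{300} (2006), 509--528.

\bibitem{HM}
G. Hiss and G. Malle, \textit{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. \textbf{4} (2001), 22--63; corrigenda, \textbf{5} (2002), 95--126.

\bibitem{IsaacsPi}
I.~M. Isaacs, \textit{Characters of $\pi$-separable groups}, J. Algebra \textbf{86} (1984), 98--128.

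\bibitem{Isaacs}
I.~M. Isaacs, \textit{Character theory of finite groups}, AMS Chelsea Publishing, Providence, RI, 2006.

\bibitem{Keller}
T.~M. Keller, \textit{Fixed conjugacy classes of normal subgroups and the $k(GV)$-problem}, J. Algebra \textbf{305} (2006), 457--486.

\bibitem{KR}
L.~G. Kov\'acs and G.~R. Robinson, \textit{On the number of conjugacy classes of a finite group}, J. Algebra \textbf{160} (1993), 441--460.

\bibitem{LS}
V. Landazuri and G.~M. Seitz, \textit{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{Liu}
Y. Liu, \textit{$\pi$-forms of Brauer's $k(B)$-conjecture and Olsson's conjecture}, Algebr. Represent. Theory \textbf{14} (2011), 213--215.

\bibitem{Mann}
A. Mann, \textit{Injectors and normal subgroups of finite groups}, Israel J. Math. \textbf{9} (1971), 554--558.

\bibitem{MW}
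O. Manz and T.~R. Wolf, \textit{Representations of solvable groups}, London Math. Soc. Lecture Note Series, Vol. 185, Cambridge University Press, Cambridge, 1993.

\bibitem{Maroti}
A. Mar\'oti, \textit{Bounding the number of conjugacy classes of a permutation group}, J. Group Theory \textbf{8} (2005), 273--289.

\bibitem{Nagao}
H. Nagao, \textit{On a conjecture of Brauer for $p$-solvable groups}, J. Math. Osaka City Univ. \textbf{13} (1962), 35--38.

\bibitem{Robinson}
G.~R. Robinson, \textit{On Brauer's $k(B)$-problem for blocks of $p$-solvable groups with non-Abelian defect groups}, J. Algebra \textbf{280} (2004), 738--742.

\bibitem{Sambale}
B. Sambale, \textit{Solution of Brauer's $k(B)$-conjecture for $\pi$-blocks of $\pi$-separable groups}, Forum Math. \textbf{30} (2018), 1061--1064.

\bibitem{Slattery}
M.~C. Slattery, \textit{Pi-blocks of pi-separable groups. I}, J. Algebra \textbf{102} (1986), 60--77.

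\bibitem{Slattery2}
M.~C. Slattery, \textit{Pi-blocks of pi-separable groups. II}, J. Algebra \textbf{124} (1989), 236--269.

\bibitem{Yan}
Q. Yan, \textit{An answer to Thompson's question on nilpotent injectors and conjugacy classes}, preprint (2026), arXiv:2612.03674.

\end{thebibliography}
\end{document}
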